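\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\done}{\qed\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of properness in the Nirenberg problem on $S^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
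We give a short proof that the curvature map $u \mapsto K_{g}$, $g = e^{2u}g_{+1}$, on $S^{2}$ is a proper Fredholm map over the region of functions $K$, possibly of variable sign, which have $\D K \neq 0$ at critical points where $K > 0$ and $\D K > 0$ at critical points where $K = 0$. The key step is a bound for $\int e^{u}$, obtained from three integrations by parts. No convergence theory for metrics, sharp Sobolev inequality, moving planes or rescaling is needed.

Anderson's properness theorem is stated for a slightly larger region. We show that it fails at each of the additional functions, so that the result proved here is its exact range of validity.
\end{abstract}

\maketitle

\section{Introduction}

The Nirenberg problem asks for a description of the Gauss curvatures $K$ of the metrics $g = e^{2u}g_{+1}$, where $g_{+1}$ is the round metric on the unit sphere $S^{2} \subset \bR^{3}$. Equivalently, one wants to know when the equation
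\be \label{u}
e^{2u}K = 1 - \D u
\ee
has a solution. Following the work of Moser \cite{M}, Kazdan-Warner \cite{KW} and Chang-Yang \cite{CY1}, much of the theory has been organized around degree counts, and so around {\it a priori} estimates for \eqref{u}.

For positive $K$ with $\D K \neq 0$ at critical points, such estimates are due to Chang-Gursky-Yang \cite{CGY}, cf.~also Han \cite{H}. Their proof uses inequalities of Moser-Aubin-Onofri type and asymptotic expansions along the conformal group. Chen-Li \cite{CL} allowed $K$ to change sign, with $\nabla K \neq 0$ on $\{K = 0\}$, by combining moving planes with blow-up analysis. Anderson \cite{An} considered in addition critical points on the zero level. His argument uses Cheeger-Gromov convergence and collapse, Huber's theorems, Astala's theorem on quasi-conformal maps and the expansions of Chang-Yang. The purpose of this paper is to give an elementary proof which covers all of these cases.

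We use the setting of \cite{An}. Fix $m \geq 4$ and $\alpha \in (0,1)$, and let $C_{+}^{m-2,\alpha}$ be the set of functions in $C^{m-2,\alpha}(S^{2})$ which are positive somewhere. The curvature map is
\[
\pi: C^{m,\alpha} \to C_{+}^{m-2,\alpha}, \qquad \pi(u) = e^{-2u}(1 - \D u).
\]
We say $\pi$ is {\it proper over} $\cV$ if $\pi: \pi^{-1}(\cV) \to \cV$ is proper. Define
\begin{align*}
\cN &= \{K \in C_{+}^{m-2,\alpha}: \D K(q) \neq 0 \ \text{whenever} \ \nabla K(q) = 0, \ K(q) > 0\},\\
\cC_{*} &= \{K \in C_{+}^{m-2,\alpha}: \D K(q) > 0 \ \text{whenever} \ \nabla K(q) = 0, \ K(q) = 0\},
\end{align*}
and $\cK_{*} = \cC_{*} \cap \cN$. A function $K \in C_{+}^{m-2,\alpha}$ lies outside $\cK_{*}$ exactly when it has a critical point at which $K \geq 0$, $\D K \leq 0$ and $K\D K = 0$. Hence $\cK_{*}$ is open, even in the $C^{2}$ topology. The main result is the following.

\begin{theorem} \label{main}
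The curvature map
\[
\pi: \pi^{-1}(\cK_{*}) \to \cK_{*}
\]
is a proper Fredholm map of index $0$.
\end{theorem}

Theorem 1.1 of \cite{An} is the same statement for a region $\cK = \cC \cap \cN$. The set $\cC$ is defined by imposing $\D K(q) > 0$ only at those zeros $q$ near which
\be \label{crit}
K = \chi r^{2a}, \qquad r = dist(\cdot, q), \quad a \geq 1, \quad \chi \ \text{continuous}.
\ee
If $\chi$ is allowed to be merely bounded, this is the definition of $\cC_{*}$. As written, however, $\cC$ is larger than $\cC_{*}$: it admits every non-degenerate saddle on the zero level, whatever the sign of $\D K$, and these saddles are expressly included in \cite{An}.

{\it With this definition, the statement in \cite{An} is false.} We show in Section 4 that the functions
\be \label{ex}
u_{\lambda} = -\log\big(\lambda(1 - x_{3}) + \lambda^{-1}x_{1}x_{2} + \lambda^{-2}\big)
\ee
diverge as $\lambda \to \infty$, while their curvatures converge smoothly within $\cK$. In fact no function at all can be added to $\cK_{*}$.

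\begin{theorem} \label{sharp}
For every $K \in C_{+}^{m-2,\alpha} \setminus \cK_{*}$ there is a sequence $u_{i} \in C^{m,\alpha}$ with
\[
\pi(u_{i}) \in \cK_{*}, \qquad \pi(u_{i}) \to K \ \text{in} \ C^{m-2,\alpha}, \qquad \|u_{i}\|_{C^{0}} \to \infty.
\]
In particular, $\pi$ is not proper over any set strictly containing $\cK_{*}$.
\end{theorem}

Thus the compactness asserted in \cite{An} holds at a limit curvature $K \in \cK$ if and only if $K \in \cK_{*}$, and Theorem \ref{main} contains every true case of that assertion.

\medskip

The idea of the proof of Theorem \ref{main} is to work with $w = e^{-u}$ and to estimate $\int e^{u}$ in place of the area $\int e^{2u}$. If $B$ is the trace-free Hessian of $w$, then
\be \label{key}
\D(\D + 2)w = \frac{\D K + 2|B|^{2}}{w}.
\ee
The condition $K \in \cC_{*}$ gives a bound for $\int w^{-1}$, and with it an $L^{1}$ bound for the right side of \eqref{key}. By linear theory, $w$ is then within bounded distance of the restriction of an affine function on $\bR^{3}$. Upper and lower bounds for $w$ both follow quickly from this.

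Several ingredients are classical. The tensor $B$ is that of Obata \cite{Ob}. For constant $K$, identities such as \eqref{key} underlie the $P$-function approach to the Liouville equation, cf.~Ciraolo-Farina-Polvara \cite{CFP} and Ou \cite{Ou}. Formula \eqref{poh} below is the usual source of the Kazdan-Warner identity, cf.~\cite{KW}, \cite{BE}, and Lemma \ref{neg} is a version of the Ahlfors-Schwarz lemma \cite{Ah}. The passage from a bound on $\int w^{-1}$ to positivity of $w$ resembles an argument of Bernis-Friedman \cite{BF} for thin film equations. What appears to be new is the bound on $\int e^{u}$ and its use in \eqref{key} to obtain compactness.

In Section 2 we prove Theorem \ref{main}, quoting only standard linear elliptic estimates \cite{GT}. The remaining sections concern sharpness and are not needed for that proof. Section 3 derives Theorem \ref{sharp} from Theorem \ref{main} and the degree formula of \cite{CGY}. Section 4, which uses no degree theory, verifies the example \eqref{ex}.

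\section{Properness of $\pi$ over $\cK_{*}$}

All derivatives, norms and integrals are taken with respect to $g_{+1}$. For $u \in C^{m,\alpha}$ set
\[
w = e^{-u}, \qquad h = \D w + 2w, \qquad B = D^{2}w - \tfrac{1}{2}(\D w)g_{+1},
\]
and
\[
L = \int \frac{1}{w}, \qquad A = \int \frac{1}{w^{2}}, \qquad E = \int \frac{|B|^{2}}{w}.
\]
In terms of $w$, equation \eqref{u} reads
\be \label{w}
K = w^{2} + w\D w - |\nabla w|^{2}.
\ee
We begin with two lemmas valid for any solution.

\begin{lemma} \label{id}
If $K = \pi(u)$, then $w\D h = \D K + 2|B|^{2}$, i.e.~\eqref{key} holds. Moreover
\be \label{E}
\int \frac{\D K}{w} = -2E,
\ee
and for every $C^{1}$ vector field $X$,
\be \label{poh}
\int \frac{X(K)}{w^{2}} = -2\int \frac{\la B, DX\ra}{w}.
\ee
\end{lemma}

\noindent{\bf Proof:} On the unit sphere $\dv D^{2}w = \nabla \D w + \nabla w$, so that $\dv B = \frac{1}{2}\nabla h$. Differentiating \eqref{w} gives
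\[
\nabla K = w\nabla h - 2B(\nabla w).
\]
In the divergence of this equation the two terms $\la \nabla w, \nabla h\ra$ cancel, leaving $\D K = w\D h - 2|B|^{2}$. Dividing by $w$ and integrating gives \eqref{E}. The same equation for $\nabla K$ can be written as $w^{-2}\nabla K = 2\dv(B/w)$, and pairing this with $X$ gives \eqref{poh}. \done

For $X = \nabla x_{j}$ one has $DX = -x_{j}g_{+1}$, so the right side of \eqref{poh} vanishes. This is the Kazdan-Warner identity.

\begin{lemma} \label{neg}
If $K = \pi(u)$, then on $\{K < 0\}$,
\[
|K|^{3}e^{2u} \leq \tfrac{3}{2}\max_{S^{2}}\big(|\nabla K|^{2} + |K\D K|\big).
\]
\end{lemma}

\noindent{\bf Proof:} The left side vanishes on the boundary of $\{K < 0\}$, so if this set is non-empty it has an interior maximum. At such a point, by \eqref{u},
\[
0 \geq \D(3\log|K| + 2u) = \frac{3\D K}{K} - \frac{3|\nabla K|^{2}}{K^{2}} + 2 + 2|K|e^{2u}.
\]
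Multiplying by $K^{2}$ gives the result. \done

For the rest of this section, let $u_{i} \in C^{m,\alpha}$ be a sequence with
\be \label{seq}
K_{i} = \pi(u_{i}) \to K \in \cK_{*} \quad \text{in} \ C^{2}.
\ee
We discard finitely many terms when convenient. The letter $C$ denotes constants independent of $i$, and the index is often omitted from $w$, $h$, $B$, $L$, $A$ and $E$. The following is the main estimate.

\begin{proposition} \label{L}
One has $L_{i} = \int e^{u_{i}} \leq C$.
\end{proposition}

\noindent{\bf Proof:} Set
\[
d\nu = \frac{dv_{+1}}{w(1+w)}, \qquad P = \int \frac{|\nabla w|^{2}}{w(1+w)^{2}}.
\]
The density of $\nu$ differs from $1/w$ by $1/(1+w) \leq 1$, so it suffices to bound $\nu(S^{2})$. We estimate the $\nu$-integrals of $\D K_{i}$, $K_{i}$ and $|\nabla K_{i}|^{2}$ in turn. First, by \eqref{E},
\be \label{i1}
\int \D K_{i}\, d\nu \leq C - 2E.
\ee
Next, by \eqref{w},
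\[
\D \log(1+w) = \frac{K_{i}}{w(1+w)} + \frac{|\nabla w|^{2}}{w(1+w)^{2}} - \frac{w}{1+w},
\]
and integration gives
\be \label{i2}
\int K_{i}\, d\nu \leq 4\pi - P.
\ee
Finally, take $X = \frac{w}{1+w}\nabla K_{i}$ in \eqref{poh}. Since $|DX| \leq C\big(\frac{w}{1+w} + \frac{|\nabla w|}{(1+w)^{2}}\big)$, one has $\int |DX|^{2}/w \leq C(1+P)$. By the Cauchy-Schwarz inequality,
\be \label{i3}
\int |\nabla K_{i}|^{2}\, d\nu \leq C_{0}\sqrt{E(1+P)},
\ee
with $C_{0}$ independent of $i$.

Since $K \in \cC_{*}$, there is $a > 0$ such that $\D K + a|\nabla K|^{2} > 0$ on the compact set $\{K = 0\}$. For $b$ sufficiently large, $\D K + a|\nabla K|^{2} + bK$ is then positive on $\{K \geq 0\}$. Fix such a $b$ with $b \geq a^{2}C_{0}^{2}/8$. By \eqref{seq}, there is $\e > 0$ such that for $i$ large
\[
F_{i} := \D K_{i} + a|\nabla K_{i}|^{2} + bK_{i} \geq \e \quad \text{on} \ \{K_{i} \geq -\e\}.
\]
The choice of $b$ gives $aC_{0}\sqrt{E(1+P)} \leq 2E + b(1+P)$. Hence when \eqref{i1}-\eqref{i3} are combined, $E$ and $P$ drop out:
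\[
\int F_{i}\, d\nu \leq C.
\]
On $\{K_{i} < -\e\}$, the density of $\nu$ is bounded by Lemma \ref{neg}, and $F_{i}$ is bounded as well. It follows that $\e\, \nu(S^{2}) \leq C$. \done

Call a function on $S^{2}$ {\it affine} if it is a linear combination of $1, x_{1}, x_{2}, x_{3}$. Affine functions have vanishing trace-free Hessian.

\begin{lemma} \label{lin}
There are affine functions $\ell_{i}$ such that
\be \label{aff}
\|\D h_{i}\|_{L^{1}} + \|w_{i} - \ell_{i}\|_{W^{2,4}} \leq CL_{i}.
\ee
In particular, $\|B_{i}\|_{L^{4}} \leq CL_{i}$ and $\|w_{i} - \ell_{i}\|_{C^{0}} \leq C$.
\end{lemma}

\noindent{\bf Proof:} By \eqref{E}, $E \leq CL$, and so $\|\D h\|_{L^{1}} \leq CL$ by \eqref{key}. The Green's function of $\D$ has a logarithmic pole and so lies in $L^{4}$. Hence $\|h - \bar h\|_{L^{4}} \leq CL$, where $\bar h$ is the mean value of $h$. Let $\ell$ be the $L^{2}$ projection of $w$ onto the affine functions. Then
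\[
(\D + 2)(w - \ell) = h - \bar h,
\]
and $w - \ell$ is orthogonal to the kernel of $\D + 2$, which is spanned by the $x_{j}$. The $L^{4}$ elliptic estimate gives \eqref{aff}. The $C^{0}$ bound follows from $W^{2,4} \subset C^{0}$ and Proposition \ref{L}. \done

We can now bound $w$ from above and from below.

\begin{proposition} \label{upper}
One has $w_{i} \leq C$.
\end{proposition}

\noindent{\bf Proof:} Write $\ell_{i} = \min \ell_{i} + \lambda_{i}(1 - \la p_{i}, x\ra)$, with $\lambda_{i} \geq 0$ and $p_{i} \in S^{2}$. At a minimum point of $w_{i}$, \eqref{w} gives $w_{i}^{2} \leq K_{i}$. Thus $\min w_{i}$ is bounded. By Lemma \ref{lin} so is $\min \ell_{i}$, and
\[
\big|w_{i} - \lambda_{i}(1 - \la p_{i}, x\ra)\big| \leq C.
\]
Suppose that in a subsequence $\lambda_{i} \to \infty$ and $p_{i} \to q$. For $k = 1, 2$, the functions $(\lambda_{i}/w_{i})^{k}$ converge to $(1 - \la q, x\ra)^{-k}$, uniformly on compact subsets of $S^{2} \setminus \{q\}$. The limit is not integrable near $q$, so by Fatou's lemma their integrals tend to infinity. Consequently both of the probability measures
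\[
\frac{dv_{+1}}{L_{i}w_{i}}, \qquad \frac{dv_{+1}}{A_{i}w_{i}^{2}}
\]
converge weakly to the Dirac measure at $q$. Passing to the limit in the Gauss-Bonnet formula $\int K_{i}w_{i}^{-2} = 4\pi$, in the Kazdan-Warner identity and in \eqref{E}, we obtain
\be \label{lim}
K(q) = \lim \frac{4\pi}{A_{i}} \geq 0, \qquad \nabla K(q) = 0, \qquad \D K(q) = -\lim \frac{2E_{i}}{L_{i}} \leq 0.
\ee
Since $K \in \cC_{*}$, this forces $K(q) > 0$, and so $A_{i}$ is bounded. The functions $1/w_{i}$ are thus bounded in $L^{2}$ and tend to zero locally uniformly away from $q$. Hence $L_{i} \to 0$. By the Cauchy-Schwarz inequality and Lemma \ref{lin},
\[
E_{i} \leq \|B_{i}\|_{L^{4}}^{2}\, A_{i}^{1/2} \leq CL_{i}^{2}.
\]
Therefore $\D K(q) = 0$ by \eqref{lim}, which contradicts $K \in \cN$. \done

\begin{proposition} \label{lower}
There is $c > 0$ such that $w_{i} \geq c$.
\end{proposition}

\noindent{\bf Proof:} By Proposition \ref{upper} and Lemma \ref{lin}, the affine functions $\ell_{i}$ are bounded, so $w_{i}$ is bounded in $W^{2,4}$. Since $\D^{2}w = \D h - 2\D w$, it follows that
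\[
\|\D w\|_{L^{1}} + \|\D^{2}w\|_{L^{1}} \leq C.
\]
Fix $p \in S^{2}$. For $f \in C^{2}$, let $M_{f}(r)$ be the mean of $f$ on the boundary of the geodesic disc $D_{p}(r)$, $0 < r \leq 1$. By the divergence theorem,
\be \label{mean}
2\pi \sin r\, M_{f}'(r) = \int_{D_{p}(r)}\D f.
\ee
Taking $f = \D w$ gives $|M_{\D w}'(r)| \leq C/r$. The $L^{1}$ bound on $\D w$ gives $|M_{\D w}(r_{0})| \leq C$ for some $r_{0} \in [\frac{1}{2}, 1]$. Hence $|M_{\D w}(r)| \leq C\log(e/r)$. Now taking $f = w$ in \eqref{mean} gives $|M_{w}'(r)| \leq Cr\log(e/r)$, so that
\[
M_{w}(r) \leq w(p) + Cr^{2}\log(e/r).
\]
By Jensen's inequality $M_{1/w} \geq 1/M_{w}$, and therefore
\[
L \geq 2\pi \int_{0}^{1}\frac{\sin r\, dr}{w(p) + Cr^{2}\log(e/r)}.
\]
As $\int_{0}^{1}\frac{dr}{r\log(e/r)} = \infty$, the right side tends to infinity when $w(p) \to 0$. The result follows from Proposition \ref{L}. \done

\noindent{\bf Proof of Theorem \ref{main}.} The map $\pi$ is smooth, with derivative
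\be \label{dpi}
D_{u}\pi = -e^{-2u}T_{u}, \qquad T_{u}v = \D v + 2(1 - \D u)v.
\ee
The operator $T_{u}$ is a compact perturbation of the isomorphism $\D - 1: C^{m,\alpha} \to C^{m-2,\alpha}$. Hence $\pi$ is Fredholm of index $0$ on all of $C^{m,\alpha}$.

Suppose $K_{i} = \pi(u_{i}) \to K \in \cK_{*}$ in $C^{m-2,\alpha}$. By Propositions \ref{upper} and \ref{lower}, $u_{i}$ is bounded in $C^{0}$. The $L^{p}$ and Schauder estimates for $\D u_{i} = 1 - K_{i}e^{2u_{i}}$ then bound $u_{i}$ in $C^{m,\alpha}$, so a subsequence converges in $C^{m}$. Along it $K_{i}e^{2u_{i}}$ converges in $C^{m-2,\alpha}$, and the Schauder estimate for $u_{i} - u_{j}$ gives convergence in $C^{m,\alpha}$. The limit $u$ satisfies $\pi(u) = K$. This proves properness. \done

\begin{remark}
The $C^{0}$ estimate used only the $C^{2}$ convergence of $K_{i}$. When $K > 0$, Proposition \ref{L} is immediate from Gauss-Bonnet and Cauchy-Schwarz. The estimate of \cite{CGY} thus needs only Lemmas \ref{id} and \ref{lin} and Propositions \ref{upper} and \ref{lower}.
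\end{remark}

\section{Degree computations and sharpness}

In this section we prove Theorem \ref{sharp} by showing that the degree jumps near every function outside $\cK_{*}$. This way of detecting blow-up is well known, cf.~Li \cite{Li}.

If $\pi$ is proper over a connected open set, then its regular values are open and dense there, and the number of preimages of a regular value is constant mod $2$, cf.~\cite{Sm}. By Theorem \ref{main}, this defines a locally constant function $d: \cK_{*} \to \bZ_{2}$. For a Morse function $K \in \cK_{*}$, let $n(K)$ be the number of critical points at which $K > 0$ and $\D K < 0$.

We use the following theorem of Chang-Gursky-Yang \cite{CGY}, cf.~also \cite[\S 1]{CY2}. If $K$ is a smooth {\it positive} Morse function in $\cN$, then the Leray-Schauder degree of \eqref{u} is
\[
\sum_{\nabla K(q) = 0, \ \D K(q) < 0}(-1)^{ind\, q} - 1.
\]
Since each non-degenerate solution contributes $\pm 1$ to this degree, for such $K$ one has
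\be \label{par}
d(K) \equiv n(K) + 1 \pmod 2.
\ee

\begin{lemma} \label{parity}
Formula \eqref{par} holds for every Morse function $K \in \cK_{*}$.
\end{lemma}

\noindent{\bf Proof:} Neither side changes under $C^{2}$ small perturbations, so we may assume $K$ is smooth with $0$ a regular value. We may also assume $\Omega = \{K < 0\}$ is non-empty. Solve $\D \psi = \beta$ on $\Omega$ with $\psi = 0$ on $\partial \Omega$, where $\beta > 0$ is a constant. By the maximum principle and the Hopf lemma, $\psi \leq K$ on $\Omega$ if $\beta$ is large, and $\la \nabla \psi, \nabla K\ra > 0$ on a collar $\{-2\delta \leq K \leq 0\}$.

Let $\eta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty, -2\delta]$ and to $1$ on $[-\delta, \infty)$. Define
\[
\widetilde K = \psi + \eta(K)(K - \psi) \ \ \text{on} \ \Omega, \qquad \widetilde K = K \ \ \text{elsewhere}.
\]
Then $\widetilde K$ is smooth, is negative on $\Omega$ and agrees with $K$ near $\{K \geq 0\}$. Thus the segment from $K$ to $\widetilde K$ lies in $\cK_{*}$. On the collar,
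\[
\la \nabla \widetilde K, \nabla K\ra = (1 - \eta)\la \nabla \psi, \nabla K\ra + \big(\eta + \eta'\,(K - \psi)\big)|\nabla K|^{2} > 0,
\]
while $\D \widetilde K = \beta$ on the rest of $\Omega$. So $\D \widetilde K > 0$ at all critical points in $\Omega$, and hence $\widetilde K + t \in \cK_{*}$ for all $t \geq 0$.

For $t$ large this function is positive, and its critical points with negative Laplacian are exactly those counted by $n(K)$. A small Morse perturbation of it has the same number of such points. The result now follows from \eqref{par} for positive functions. \done

\noindent{\bf Proof of Theorem \ref{sharp}.} Let $V \subset C_{+}^{m-2,\alpha}$ be any open ball about $K \notin \cK_{*}$. It suffices to show that $\pi^{-1}(V \cap \cK_{*})$ is unbounded in $C^{0}$. There is a critical point $q$ of $K$ at which either
\[
\text{(i)} \ \ K(q) = 0, \ \D K(q) \leq 0, \qquad \text{or} \qquad \text{(ii)} \ \ K(q) > 0, \ \D K(q) = 0.
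\]
By adding a small smooth function vanishing to second order at $q$, we make $q$ non-degenerate, with $\D K(q) < 0$ in case (i) and still $\D K(q) = 0$ in case (ii). A further small smooth perturbation supported away from $q$ gives a Morse function $K' \in V$ with $K'\D K' \neq 0$ at all other critical points. For $t > 0$ small, put
\[
K^{\pm} = K' \pm t \ \ \text{in case (i)}, \qquad K^{\pm} = K' \mp t(1 - \la q, x\ra) \ \ \text{in case (ii)}.
\]
These are Morse functions in $V \cap \cK_{*}$. The point $q$ is counted by $n(K^{+})$ but not by $n(K^{-})$, and the other critical points contribute equally to both. By Lemma \ref{parity}, $d(K^{+}) \neq d(K^{-})$.

If $\pi^{-1}(V)$ were bounded in $C^{0}$, the last paragraph of the proof of Theorem \ref{main} would show that $\pi$ is proper over the connected set $V$. This would give $d(K^{+}) = d(K^{-})$. Hence the open set $\pi^{-1}(V)$ is unbounded in $C^{0}$.

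It remains to see that $\pi^{-1}(\cK_{*})$ is dense in $C^{m,\alpha}$. The construction of $K^{\pm}$ shows that $\cK_{*}$ is dense in $C_{+}^{m-2,\alpha}$, so by the inverse function theorem it is enough that the regular points of $\pi$ be dense. One of $d(K^{\pm})$ is non-zero, so some regular point $u_{0}$ exists. For any $u$, \eqref{dpi} gives
\[
T_{u_{0}}^{-1}\, T_{u_{0} + s(u - u_{0})} = I + sS,
\]
with $S$ compact and independent of $s$. This is invertible for all $s$ outside a discrete set. Letting $s \to 1$ shows that $u$ is a limit of regular points. \done

\section{Discussion of the zero level}

Finally we verify the example \eqref{ex}. Here $\cK$ is the region of \cite{An}, defined by means of \eqref{crit}.

\begin{proposition}
For $\lambda$ large, $K_{\lambda} = \pi(u_{\lambda}) \in \cK_{*} \subset \cK$. As $\lambda \to \infty$,
\[
K_{\lambda} \to K_{\infty} = -2(2 - x_{3})x_{1}x_{2} \in \cK \quad \text{in} \ C^{\infty},
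\]
while $u_{\lambda}(0,0,1) = 2\log \lambda \to \infty$. Hence $\pi$ is not proper over $\cK$.
\end{proposition}

\noindent{\bf Proof:} Write $w = \lambda \ell + \lambda^{-1}f$, with $\ell = 1 - x_{3}$ and $f = x_{1}x_{2} + \lambda^{-1}$. Since $|x_{1}x_{2}| \leq 1 - x_{3}$ on $S^{2}$, $w$ is positive for $\lambda \geq 1$. Let $Q(w)$ be the quadratic expression on the right of \eqref{w}. One has
\[
Q(\ell) = 0, \quad \D \ell + 2\ell = 2, \quad \D f = -6x_{1}x_{2}, \quad \la \nabla \ell, \nabla f\ra = 2x_{1}x_{2}x_{3}.
\]
Therefore
\[
K_{\lambda} = 2f + \ell \D f - 2\la \nabla \ell, \nabla f\ra + \lambda^{-2}Q(f) = K_{\infty} + 2\lambda^{-1} + \lambda^{-2}Q(f),
\]
which converges smoothly to $K_{\infty}$.

In cylindrical coordinates, $K_{\infty} = -(2 - z)(1 - z^{2})\sin 2\theta$. It has six critical points, all non-degenerate. Two are positive maxima and two are negative minima, at $\cos 2\theta = 0$, $z = (2 - \sqrt{7})/3$. The other two are saddles at the poles, where $K_{\infty} = 0$. Condition \eqref{crit} does not hold at a non-degenerate saddle, so $K_{\infty} \in \cK$.

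For $\lambda$ large, $K_{\lambda}$ has exactly one critical point near each of these six points, and no others. By the symmetry $(x_{1}, x_{2}) \mapsto (-x_{1}, -x_{2})$, its saddles are the poles themselves. There $K_{\lambda} = 2\lambda^{-1} + O(\lambda^{-2}) > 0$, $\D h = 24\lambda^{-1}x_{1}x_{2} = 0$ and $|B|^{2} = 2\lambda^{-2}$. By Lemma \ref{id}, $\D K_{\lambda} = -4\lambda^{-2} \neq 0$ at the poles. Thus $K_{\lambda} \in \cK_{*}$. \done

\begin{remark}
In this example $u_{\lambda} \to -\infty$ away from the north pole, and the area tends to infinity because $w \leq 2\lambda \ell + \lambda^{-2}$. So the lower bound in Lemma 2.5(iv) and the area bound in Theorem 2.3 of \cite{An} both fail for it.

The function $K_{\infty}$ has $\D K_{\infty} = 0$ at its saddles, but excluding this borderline case does not repair the statement. For instance, $K = x_{3}^{2} - 2x_{1}^{2}$ lies in the interior of $\cK$ and has saddles with $K = 0$ and $\D K = -2$, so Theorem \ref{sharp} applies to it. As far as compactness is concerned, such saddles behave like maxima on the zero level, which are a known source of bubbling, cf.~\cite{BGS}, \cite{DR}.
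\end{remark}

\end{document}
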